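\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\lip}[1]{\|#1\|_{\mathrm{Lip}}}
\newcommand{\dual}[1]{\|#1\|_{*}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
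\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\PX}{\mathscr P(\cX)}
\newcommand{\PXs}{\mathscr P_*(\cX)}

\begin{document}

\title[From concentration to functional inequalities for Markov chains]
{From concentration to isoperimetric, Poincar\'e and modified logarithmic Sobolev inequalities for Markov chains with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for a finite reversible Markov chain with non-negative entropic Ricci curvature, the modified logarithmic Sobolev inequality is equivalent, up to universal constants, to Gaussian concentration. If the curvature is at least $-\kappa$, a concentration profile $Me^{-ar^2}$ for the transport distance gives such an inequality when $a>\kappa/2$, and this range is optimal. This proves a conjecture of Erbar and Fathi. Their companion conjecture, that exponential concentration implies a Poincar\'e inequality, is false, and we prove it with a logarithmic correction of optimal order. We also obtain a discrete version of E.~Milman's isoperimetric inequality for a general concentration profile.
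\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold, isoperimetric inequalities imply Poincar\'e and logarithmic Sobolev inequalities, and these imply concentration of measure. E.~Milman \cite{Mil09,Mil10} discovered that under a lower bound on the Ricci curvature these implications can be reversed, with constants independent of the dimension. Other proofs were given by Ledoux \cite{Led} and by Gozlan, Roberto and Samson \cite{GRS}. Up to constants, these theorems contain the earlier estimates in terms of the diameter or of a square-exponential moment, such as those of Wang \cite{Wan97}.

For finite Markov chains, Maas \cite{Maas} and Mielke \cite{Mie} introduced a transport distance $\cW$, and convexity of the entropy along its geodesics defines the \emph{entropic Ricci curvature} \cite{EM}. Erbar and Fathi \cite{EF} proved that a chain with non-negative curvature satisfies a Buser inequality, as well as Poincar\'e and modified logarithmic Sobolev inequalities with constant $c/D^2$. Here $D$ is the diameter for the distance $d_\cW(x,y)=\cW(\delta_x,\delta_y)$. They conjectured that, as on manifolds, the diameter bound can be replaced by exponential concentration for the Poincar\'e inequality \cite[Conj.~6.9]{EF} and by Gaussian concentration for the modified logarithmic Sobolev inequality \cite[Conj.~6.10]{EF}.

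In this paper we settle both conjectures. Our main results, Theorems \ref{thm:mlsi} and \ref{thm:threshold}, prove the second one, and show that it holds under a weaker hypothesis which is also necessary.

Let $(\cX,Q,\pi)$ be an irreducible reversible chain on a finite set, with generator $Lf(x)=\sum_y(f(y)-f(x))Q(x,y)$ and smallest non-zero rate $Q_*$. Let $\beta:\R_+\to\R_+$ be non-increasing. The hypothesis of the conjectures is \emph{metric concentration} with profile $\beta$:
\begin{equation}\label{eq:metric}
 \pi\big(d_\cW(\cdot,A)>r\big)\le\beta(r)\qquad\text{whenever }\pi(A)\ge\tfrac12,\ r\ge0 .
\end{equation}
To state the weaker hypothesis, let $\theta(s,t)=\int_0^1s^{1-p}t^p\dd p$ be the logarithmic mean, let $\PX$ be the set of probability densities with respect to $\pi$, and put
\begin{equation}\label{eq:A}
 \cA(\rho,f)=\frac12\sum_{x,y}\big(f(y)-f(x)\big)^2\,\theta\big(\rho(x),\rho(y)\big)Q(x,y)\pi(x),
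 \qquad \lip f^2=\sup_{\rho\in\PX}\cA(\rho,f).
\end{equation}
We speak of \emph{Lipschitz concentration} with profile $\beta$ if
\begin{equation}\label{eq:lipconc}
 \pi(f>m+r)\le\beta(r)\qquad\text{whenever }\lip f\le1,\ \pi(f\le m)\ge\tfrac12,\ r\ge0 .
\end{equation}
Condition \eqref{eq:metric} implies \eqref{eq:lipconc}, and in high dimension it can be much more restrictive (Remark \ref{rem:cube}). The remaining definitions are in Section \ref{sec:prelim}. Throughout, $M\ge1$, and $c,C$ are positive universal constants which may change from line to line.

The first result is an isoperimetric inequality. Write $\pi^+(\partial A)=\sum_{x\in A,\,y\notin A}Q(x,y)\pi(x)$ and $J_\beta(p)=\int_0^\infty\min\{1,\beta(r)/p\}\dd r$.

\begin{theorem}\label{thm:iso}
Suppose that $\Ric\ge0$ and that Lipschitz concentration holds with profile $\beta$. Then every $A\subset\cX$ with $p=\pi(A)\in(0,\frac12]$ satisfies
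\[
 \pi^+(\partial A)\ \ge\ \frac{\sqrt{Q_*}}{300}\,\frac{p\log(1/p)}{J_\beta(p)} .
\]
\end{theorem}

This is a discrete counterpart of \cite[Thm.~1.1]{Mil10}. Up to the constant it contains the Buser inequality \cite[Thm.~1.1]{EF}, and it also turns a modified logarithmic Sobolev inequality into a Gaussian isoperimetric inequality (Corollary \ref{cor:iso}).

For the spectral gap $\lambda_1$, the Riemannian statement does not carry over.

\begin{theorem}\label{thm:poincare}
Suppose that $\Ric\ge0$ and that Lipschitz concentration holds with profile $Me^{-\alpha r}$. Then, with $\bar\alpha=\alpha/\log(2M)$,
\[
 \lambda_1\ \ge\ \frac{c\,\bar\alpha^2}{\log(e+\bar\alpha^2/Q_*)} .
\]
There are chains with $\Ric\ge0$ and metric concentration with profile $e^{-r}$ for which $\lambda_1$ is arbitrarily small and this bound is attained up to a universal factor.
\end{theorem}

Thus \cite[Conj.~6.9]{EF} is false, although its conclusion $\lambda_1\ge c(M)\alpha^2$ holds when $\alpha^2\le Q_*$. The conjecture is printed with $\alpha^{-2}$ in place of $\alpha^2$; our examples have $\alpha=1$ and refute either reading. Logarithmic losses of a similar kind separate the logarithmic Sobolev inequality from its modified version \cite{STY,SY}.

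For Gaussian concentration there is no loss, and the rates do not enter at all.

\begin{theorem}\label{thm:mlsi}
If $\Ric\ge0$ and Lipschitz concentration holds with profile $Me^{-ar^2}$, then the modified logarithmic Sobolev inequality $\mathrm{MLSI}(\lambda)$ holds with
\[
 \lambda=\frac{c\,a}{\log(2M)} .
\]
Conversely, for any chain, $\mathrm{MLSI}(\lambda)$ implies Lipschitz concentration with profile $2e^{-\lambda r^2/4}$.
\end{theorem}

So in non-negative curvature, concentration determines the optimal constant up to a universal factor. The choice $a=D^{-2}$, $M=e$ gives back \cite[Thm.~1.3]{EF}. The dependence on $M$ is of the right order, since one may always take $M=e^{aD^2}$, and the constant is of order $D^{-2}$ on a cycle \cite{EF}. (The constant $cMa$ printed in \cite[Conj.~6.10]{EF} has to be read with a factor that decreases in $M$.)

In negative curvature, the conjecture asks for an inequality when $\kappa/a$ lies below a threshold depending on $M$. We find the exact range.

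\begin{theorem}\label{thm:threshold}
Suppose that $\Ric\ge-\kappa$ with $\kappa\ge0$, and that metric concentration holds with profile $Me^{-ar^2}$, where $a>\kappa/2$. Then $\mathrm{MLSI}(\lambda)$ holds with
\[
 \lambda=a\,(2M)^{-C/\delta},\qquad \delta=1-\frac{\kappa}{2a}.
\]
For $a=\kappa/2>0$ and a suitable universal $M$, there are chains satisfying the curvature and concentration assumptions whose modified logarithmic Sobolev constants tend to $0$.
\end{theorem}

The threshold agrees with the Riemannian one \cite{CW,Mil10}. Theorem \ref{thm:general} below gives the same conclusion from a defective transport inequality, again with the optimal threshold, and from Lipschitz concentration when $a>2\kappa$. It also removes the smallness condition on $\kappa D^2$ from the diameter estimates of \cite{EF} (Corollary \ref{cor:diam}).

The closest earlier work on the two conjectures that we know of is due to M\"unch \cite{Mun}. He answered their analogues for non-negative \emph{Ollivier} curvature, by deriving isoperimetric inequalities from concentration in the graph distance, with constants that involve the smallest transition rate. Ollivier and entropic curvature bounds are not comparable \cite{KLMP}.

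Our proofs start from the interpolation $s\mapsto P_s\log P_{t-s}e^u$. It is classical for diffusions \cite{BGL,Wan10}, and Ding, Liu and Zhou \cite{DLZ} recently used it to prove a log-Harnack inequality on graphs under the Bakry--\'Emery condition, with a constant depending on the smallest transition probability. Under an entropic curvature bound it is, without any loss, a Hamilton--Jacobi subsolution in the sense of \cite{EMW}. Its time average is then Lipschitz with a constant proportional to the \emph{square root} of the oscillation of $u$. As in \cite{Led}, we apply such semigroup estimates to indicator functions. The main difficulty is to obtain a tight inequality without a chain rule. We do this with a criterion that derives entropy dissipation from the expansion of small sets (Proposition \ref{prop:criterion}).

We leave two questions open. We do not determine the optimal threshold under Lipschitz concentration, which lies between $\kappa/2$ and $2\kappa$. We also do not prove an analogue of the theorem of \cite{Mil09} that arbitrarily weak concentration implies a linear isoperimetric inequality.

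\subsection*{Outline}
Section \ref{sec:prelim} collects definitions and elementary facts, and Section \ref{sec:semigroup} contains the semigroup estimates. The isoperimetric, Poincar\'e and modified logarithmic Sobolev inequalities are proved in Sections \ref{sec:iso}, \ref{sec:poincare} and \ref{sec:mlsi}. Section \ref{sec:examples} treats birth--death chains and proves the optimality statements.

\section{Entropic Ricci curvature and concentration}\label{sec:prelim}

\subsection{Transport distance and Ricci bounds}

We use the normalizations of \cite{EF}. The set $\cX$ has at least two points, $Q(x,x)=0$, and $\pi(x)Q(x,y)=\pi(y)Q(y,x)$. We write $P_t=e^{tL}$, $\ip{f,g}=\pi[fg]$, $\nabla f(x,y)=f(y)-f(x)$, $\hat\rho(x,y)=\theta(\rho(x),\rho(y))$ and $\osc u=\max u-\min u$. The strictly positive densities form the set $\PXs$, and $\delta_x$ is identified with its density. The distance $\cW$ is defined by
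\[
 \cW(\rho_0,\rho_1)^2=\inf\int_0^1\cA(\rho_r,\psi_r)\dd r ,
\]
where the infimum is over sufficiently regular solutions of the continuity equation
\begin{equation}\label{eq:cont}
 \partial_r\rho_r(x)+\sum_y\nabla\psi_r(x,y)\hat\rho_r(x,y)Q(x,y)=0
\end{equation}
with the given endpoints. Along such a solution, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \ip{f,\partial_r\rho_r}\le\sqrt{\cA(\rho_r,f)\,\cA(\rho_r,\psi_r)} .
\end{equation}
The function $\cW^2$ is jointly convex \cite[Sec.~2]{EM}, so that
\begin{equation}\label{eq:convex}
 \cW(\rho,\rho')^2\le\sum_{x,y}d_\cW(x,y)^2\rho(x)\pi(x)\,\rho'(y)\pi(y).
\end{equation}

We write $\Ric\ge K$ if the entropy $\cH(\rho)=\pi[\rho\log\rho]$ is $K$-convex along $\cW$-geodesics. By \cite[Thm.~4.5]{EM}, this holds if and only if $\cB(\rho,\psi)\ge K\cA(\rho,\psi)$ for all $\rho\in\PXs$ and all $\psi$, where
\begin{align*}
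 \cB(\rho,\psi)&=\frac12\sum_{x,y}\Big[\frac12\hat L\rho\,|\nabla\psi|^2-\hat\rho\,\nabla\psi\,\nabla L\psi\Big](x,y)\,Q(x,y)\pi(x),\\
 \hat L\rho(x,y)&=\partial_1\theta\big(\rho(x),\rho(y)\big)L\rho(x)+\partial_2\theta\big(\rho(x),\rho(y)\big)L\rho(y).
\end{align*}
By \cite[Thm.~3.1]{EF}, the bound $\Ric\ge-\kappa$ is also equivalent to the gradient estimate
\begin{equation}\label{eq:GE}
 \cA(\rho,P_tf)\le e^{2\kappa t}\cA(P_t\rho,f)\qquad\text{for all }\rho\in\PX,\ f\in\R^\cX,\ t\ge0 .
\end{equation}

\subsection{Functional inequalities}

Let $\Gamma(f)(x)=\sum_y|\nabla f(x,y)|^2Q(x,y)$ and $\cE(f,g)=-\ip{Lf,g}$, so that $\cE(f):=\cE(f,f)=\frac12\pi[\Gamma(f)]$. The spectral gap $\lambda_1$ is the best constant in the Poincar\'e inequality $\lambda_1\Var_\pi(f)\le\cE(f)$. For $\rho>0$ put
\[
 \cI(\rho)=\cE(\rho,\log\rho)=\cA(\rho,\log\rho),
\]
and recall that $\cI(\rho)\ge4\cE(\sqrt\rho)$ and $\frac{\mathrm d}{\mathrm dt}\cH(P_t\rho)=-\cI(P_t\rho)$. The inequality $\mathrm{MLSI}(\lambda)$ states that $\cH(\rho)\le\frac1{2\lambda}\cI(\rho)$ for all $\rho\in\PXs$. By \cite[Thm.~7.5]{EM} it implies the case $a=\lambda/2$, $M=1$ of the \emph{defective transport inequality}
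\begin{equation}\label{eq:T}
 \cW(\rho,\one)^2\le\frac{\cH(\rho)+\log M}{a}\qquad\text{for all }\rho\in\PX .
\end{equation}

\subsection{Lipschitz functions and concentration}

By homogeneity, $\cA(\sigma,f)\le\pi[\sigma]\lip f^2$ for every $\sigma\ge0$. For a function $g$ with $\pi[g]=0$ we define the dual norm
\[
 \dual g=\sup\{\ip{f,g}:\lip f\le1\}.
\]
Integrating \eqref{eq:CS} gives $\dual{\rho-\rho'}\le\cW(\rho,\rho')$. In particular $|f(x)-f(y)|\le\lip f\,d_\cW(x,y)$. Taking $\sigma=\one_{\{x,y\}}$ and using reversibility, we also get
\begin{equation}\label{eq:edge}
 |\nabla f(x,y)|^2\le\Big(\frac1{Q(x,y)}+\frac1{Q(y,x)}\Big)\lip f^2\le\frac2{Q_*}\lip f^2\qquad\text{if }Q(x,y)>0 .
\end{equation}

\begin{lemma}\label{lem:conc}
The following statements hold for every chain.
\begin{enumerate}[(i)]
\item Metric concentration implies Lipschitz concentration with the same profile.
\item Inequality \eqref{eq:T} implies Lipschitz concentration with profile $2M^2e^{-ar^2/2}$.
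\item Lipschitz concentration holds with profile $4e^{-r\sqrt{\lambda_1/2}}$.
\item Under Lipschitz concentration with profile $\beta$, every $\rho\in\PX$ with $\rho\le1/p$ satisfies $\dual{\rho-\one}\le2J_\beta(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lip f\le1$, let $A=\{f\le m\}$ have measure at least $\frac12$, and let $B=\{f>m+r\}$ be non-empty. Part (i) holds because $d_\cW(\cdot,A)>r$ on $B$. For (ii),
\[
 r\le\cW\Big(\frac{\one_B}{\pi(B)},\one\Big)+\cW\Big(\frac{\one_A}{\pi(A)},\one\Big)
 \le\sqrt{\frac{\log(M/\pi(B))}a}+\sqrt{\frac{\log(2M)}a},
\]
so $ar^2\le2\log(2M^2/\pi(B))$.

Part (iii) is a variant of the Gromov--Milman theorem \cite{GM}. Let $s=\sqrt{\lambda_1/2}$ and $g=e^{s(f-m)_+/2}$. Since $g-1$ vanishes on $A$,
\[
 \pi[(g-1)^2]\le2\Var_\pi(g)\le\frac{\cI(g^2)}{2\lambda_1}=\frac{s^2}{2\lambda_1}\cA\big(g^2,(f-m)_+\big)\le\frac14\pi[g^2].
\]
Hence $\pi[g^2]\le4$, and Markov's inequality applies.

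For (iv), let $m$ be a median of $f$. Then $\ip{f-m,\rho}\le\int_0^\infty\ip{\one_{\{f>m+r\}},\rho}\dd r\le J_\beta(p)$. In the same way $\pi[m-f]\le J_\beta(1)\le J_\beta(p)$.
\end{proof}

Splitting the integral at the point where $\beta(r)=p$, one finds for $p\le1$ that
\begin{equation}\label{eq:J}
 J_\beta(p)\le\frac{1+\log(M/p)}\alpha\ \text{ if }\beta(r)=Me^{-\alpha r},\qquad
 J_\beta(p)\le\frac{1+\sqrt{\log(M/p)}}{\sqrt a}\ \text{ if }\beta(r)=Me^{-ar^2}.
\end{equation}

\begin{remark}\label{rem:cube}
On $\{0,1\}^n$ with unit flip rates, the function $\sum_{i\in S}\pm x_i$ has $\lip\cdot^2\le|S|/2$. Hence $d_\cW^2$ is at least twice the Hamming distance. Testing \eqref{eq:metric} on $\{\sum_ix_i\le n/2\}$ shows that metric concentration only starts at the scale $n^{1/4}$. On the other hand $\mathrm{MLSI}(2)$ holds \cite{EM}, so Gaussian Lipschitz concentration holds uniformly in $n$. Thus the converse in Theorem \ref{thm:mlsi} would be false for metric concentration.
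\end{remark}

\section{Semigroup estimates}\label{sec:semigroup}

In this section $\Ric\ge-\kappa$ with $\kappa\ge0$, and $\tau(t)=\int_0^te^{-2\kappa s}\dd s$. The following inequality takes the place of the chain rule.

\begin{lemma}\label{lem:chain}
For all functions $\sigma\ge0$ and $g>0$,
\[
 \cA(\sigma,\log g)\le\Big\langle\sigma,\frac{Lg}g-L\log g\Big\rangle .
\]
\end{lemma}

\begin{proof}
For $s,t\ge0$, $v\in\R$ and $p\in[0,1]$, the arithmetic--geometric mean inequality gives $s^{1-p}t^p\le(1-p)se^{pv}+pte^{-(1-p)v}$. Integrating in $p$,
\[
 \theta(s,t)v^2\le s(e^v-1-v)+t(e^{-v}-1+v).
\]
Take $s=\sigma(x)$, $t=\sigma(y)$, $v=\nabla\log g(x,y)$, multiply by $\frac12Q(x,y)\pi(x)$ and sum. By reversibility the right-hand side becomes $\sum_{x,y}\sigma(x)(e^v-1-v)Q(x,y)\pi(x)=\ip{\sigma,Lg/g-L\log g}$.
\end{proof}

For $u\in\R^\cX$ and $t>0$ define
\[
 \varphi_s=P_s\log P_{t-s}e^u\quad(0\le s\le t),\qquad
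 \cR_tu=\frac1{\tau(t)}\int_0^te^{-2\kappa s}\varphi_s\dd s .
\]

\begin{proposition}\label{prop:reg}
We have
\begin{equation}\label{eq:reg}
 P_tu\le\cR_tu\le\log P_te^u,\qquad\lip{\cR_tu}^2\le\frac{\osc u}{\tau(t)} .
\end{equation}
Moreover, for all $\rho_0,\rho_1\in\PX$,
\begin{equation}\label{eq:harnack}
 \ip{P_tu,\rho_1}\le\ip{\log P_te^u,\rho_0}+\frac{\cW(\rho_0,\rho_1)^2}{4\tau(t)} .
\end{equation}
\end{proposition}

\begin{proof}
With $g_s=P_{t-s}e^u$ we have $-\partial_s\varphi_s=P_s(Lg_s/g_s-L\log g_s)$. By Lemma \ref{lem:chain} and \eqref{eq:GE}, every $\rho\in\PX$ satisfies
\begin{equation}\label{eq:HJ}
 -\ip{\partial_s\varphi_s,\rho}\ge\cA(P_s\rho,\log g_s)\ge e^{-2\kappa s}\cA(\rho,\varphi_s).
\end{equation}
In particular $\varphi_s$ decreases pointwise from $\varphi_0=\log P_te^u$ to $\varphi_t=P_tu$, which gives the first claim. Since $\cA(\rho,\cdot)$ is convex,
\[
 \tau(t)\cA(\rho,\cR_tu)\le\int_0^te^{-2\kappa s}\cA(\rho,\varphi_s)\dd s\le\ip{\varphi_0-\varphi_t,\rho}\le\osc u .
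\]
Finally, let $(\rho_r,\psi_r)$ solve \eqref{eq:cont} and put $r(s)=\tau(s)/\tau(t)$. By \eqref{eq:HJ}, \eqref{eq:CS} and Young's inequality,
\[
 \frac{\mathrm d}{\mathrm ds}\ip{\varphi_s,\rho_{r(s)}}\le\frac14e^{2\kappa s}r'(s)^2\cA(\rho_{r(s)},\psi_{r(s)})=\frac{r'(s)}{4\tau(t)}\cA(\rho_{r(s)},\psi_{r(s)}).
\]
Integrating over $[0,t]$ and minimizing over the curve proves \eqref{eq:harnack}.
\end{proof}

Inequality \eqref{eq:harnack} is the analogue of Wang's log-Harnack inequality \cite{Wan10}. We shall also need the standard growth bound for the entropy production.

\begin{lemma}\label{lem:fisher}
For $\rho\in\PXs$ we have $\cH(\rho)-\cH(P_t\rho)\le e^{2\kappa t}\tau(t)\,\cI(\rho)$.
\end{lemma}

\begin{proof}
Let $\rho_s=P_s\rho$. Since $\nabla\rho=\hat\rho\,\nabla\log\rho$, the Cauchy--Schwarz inequality and \eqref{eq:GE} give
\[
 \cI(\rho_s)=\cE(\rho,P_s\log\rho_s)\le\sqrt{\cI(\rho)\,\cA(\rho,P_s\log\rho_s)}\le e^{\kappa s}\sqrt{\cI(\rho)\,\cI(\rho_s)} .
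\]
Thus $\cI(\rho_s)\le e^{2\kappa s}\cI(\rho)$, and we integrate over $[0,t]$.
\end{proof}

\section{Isoperimetric inequalities}\label{sec:iso}

In this section and the next, $\Ric\ge0$. Both rest on the following relative of the $\cH\cW\cI$ inequality of \cite{EM}, in which the distance and the entropy production are replaced by dual Lipschitz norms.

\begin{proposition}\label{prop:interp}
If $\rho\in\PX$ vanishes outside a set of measure $p\le\frac12$, then
\[
 \log(1/p)\le100\,\dual{\rho-\one}\,\dual{L\rho}.
\]
\end{proposition}

\begin{proof}
Call the set $S$, and put $h=\log(1/p)$, $u=h\one_S$ and $F(v)=\ip{v,\rho}-\log\pi[e^v]$. The function $(2-p)p^{3/5}$ increases on $(0,\frac12]$ and is less than $1$ at $p=\frac12$. Hence
\[
 F(u)=h-\log(2-p)\ge\tfrac25h .
\]
We lower the Lipschitz constant of $u$ in dyadic steps. Fix $\ell>0$ and choose $n\ge1$ with $\lip u\le2^n\ell$. Set $u_n=u$ and, for $k=n,\dots,1$,
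\[
 u_{k-1}=\cR_{t_k}u_k,\qquad t_k=\frac{4h}{(2^k\ell)^2}.
\]
By \eqref{eq:reg} and induction, $0\le u_k\le h$ and $\lip{u_k}\le2^k\ell$ for all $k$. Also $u_{k-1}\ge P_{t_k}u_k$ and $\pi[e^{u_{k-1}}]\le\pi[e^{u_k}]$. Since $P_s$ does not increase $\lip\cdot$, by \eqref{eq:GE}, we obtain
\[
 F(u_k)-F(u_{k-1})\le\ip{u_k-P_{t_k}u_k,\rho}=-\int_0^{t_k}\ip{P_su_k,L\rho}\dd s\le\frac{4h}{2^k\ell}\dual{L\rho}.
\]
By Jensen's inequality, $F(u_0)\le\ip{u_0,\rho-\one}\le\ell\dual{\rho-\one}$. Summing over $k$,
\[
 \tfrac25h\le\ell\dual{\rho-\one}+\frac{4h}\ell\dual{L\rho}.
\]
The infimum of the right-hand side over $\ell$ is $4(h\dual{\rho-\one}\dual{L\rho})^{1/2}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Apply Proposition \ref{prop:interp} to $\rho=\one_A/p$. Lemma \ref{lem:conc}(iv) gives $\dual{\rho-\one}\le2J_\beta(p)$. By \eqref{eq:edge}, $\dual{L\rho}\le\sqrt{2/Q_*}\,\pi^+(\partial A)/p$. It remains to note that $200\sqrt2<300$.
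\end{proof}

\begin{corollary}\label{cor:iso}
Let $\Ric\ge0$ and $p=\pi(A)\in(0,\frac12]$. Then
\[
 \frac{\pi^+(\partial A)}{p\sqrt{Q_*}}\ \ge\ c\,\max\Big\{\sqrt{\lambda_1},\ \sqrt{\lambda\log(1/p)},\ \frac{\log(1/p)}D\Big\},
\]
where $\lambda$ is the optimal constant in $\mathrm{MLSI}(\lambda)$ and $D$ is the diameter of $(\cX,d_\cW)$.
\end{corollary}

\begin{proof}
Use Theorem \ref{thm:iso} and \eqref{eq:J} with the profiles $4e^{-r\sqrt{\lambda_1/2}}$, $2e^{-\lambda r^2/4}$ and $\one_{[0,D)}$, which are provided by Lemma \ref{lem:conc}.
\end{proof}

\section{Poincar\'e inequality}\label{sec:poincare}

We shall apply Proposition \ref{prop:interp} to the square of a truncated eigenfunction. The logarithm in Theorem \ref{thm:poincare} comes from the next lemma, which does not use curvature.

\begin{lemma}\label{lem:square}
Let $g\ge0$ satisfy $\pi[g^2]=1$ and $\cE(g)\le\Lambda$, where $\Lambda>0$. Then
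\[
 \dual{L(g^2)}^2\le12\Lambda\big(1+\log(1+\Lambda/Q_*)\big).
\]
\end{lemma}

\begin{proof}
Put $b=\Lambda/Q_*$ and $\sigma=g^2+\Gamma(g)/\Lambda$, so that $\pi[\sigma]\le3$. If $Q(x,y)>0$ and $g(x)\ge g(y)$, then $\sigma(x)\ge g(x)^2$ and
\[
 \sigma(y)\ge g(y)^2+\frac{(g(x)-g(y))^2}b\ge\frac{g(x)^2}{1+b}.
\]
Now $\theta(1,\frac1{1+b})^{-1}=(1+\frac1b)\log(1+b)\le1+\log(1+b)$. By monotonicity and homogeneity of $\theta$, on every edge
\[
 (g(x)+g(y))^2\le4\big(1+\log(1+b)\big)\hat\sigma(x,y).
\]
Writing $\nabla(g^2)(x,y)=(g(x)+g(y))\nabla g(x,y)$ and applying the Cauchy--Schwarz inequality, we get $\cE(g^2,f)^2\le4(1+\log(1+b))\,\cE(g)\,\cA(\sigma,f)$. Finally $\cA(\sigma,f)\le3\lip f^2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:poincare}]
Let $Lf=-\lambda_1f$ with $f\ne0$, and choose the sign of $f$ so that $\pi(f>0)\le\frac12$. Then $w=f_+$ is non-zero and $\cE(w)\le\cE(f,w)=\lambda_1\pi[w^2]$. We use the usual dyadic truncations \cite{BCLS}. For $k\in\Z$ let
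\[
 p_k=\pi(w>2^k),\qquad w_k=\min\{(2^{-k}w-1)_+,1\},\qquad Z=\sum_k4^kp_k\in(0,\infty).
\]
We have $w=\sum_k2^kw_k$, and on each edge the gradients of the $w_k$ have the same sign. Therefore
\[
 \sum_k4^k\cE(w_k)\le\cE(w)\le\lambda_1\sum_k4^{k+1}(p_k-p_{k+1})=3\lambda_1Z .
\]
Let $G=\{k:p_{k+1}\ge p_k/8>0\}$. Then $Z=\sum_k4^{k+1}p_{k+1}\le4\sum_{k\in G}4^kp_{k+1}+Z/2$, that is, $Z\le8\sum_{k\in G}4^kp_{k+1}$. Hence some $k\in G$ satisfies $\cE(w_k)\le24\lambda_1p_{k+1}$.

For this $k$ put $p=p_k\le\frac12$ and $g=w_k/\pi[w_k^2]^{1/2}$. Since $\pi[w_k^2]\ge p_{k+1}\ge p/8$, we have $\cE(g)\le24\lambda_1$ and $g^2\le8/p$. Moreover $g$ vanishes outside a set of measure $p$. By Lemma \ref{lem:conc}(iv) and \eqref{eq:J},
\[
 \dual{g^2-\one}\le\frac{2(1+\log(8M/p))}\alpha\le\frac{C\log(1/p)}{\bar\alpha}.
\]
Proposition \ref{prop:interp} now gives $\dual{L(g^2)}\ge c\bar\alpha$, and Lemma \ref{lem:square} yields
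\[
 \bar\alpha^2\le C\lambda_1\log(e+\lambda_1/Q_*).
\]
If $\lambda_1\ge\bar\alpha^2$ there is nothing to prove. Otherwise we bound $\lambda_1$ by $\bar\alpha^2$ inside the logarithm.
\end{proof}

\section{Modified logarithmic Sobolev inequalities}\label{sec:mlsi}

The following theorem contains the positive statements of Theorems \ref{thm:mlsi} and \ref{thm:threshold}.

\begin{theorem}\label{thm:general}
Let $\Ric\ge-\kappa$ with $\kappa\ge0$, let $a>0$, and assume one of the following:
\begin{enumerate}[(a)]
\item metric concentration with profile $Me^{-ar^2}$;
\item the defective transport inequality \eqref{eq:T};
\item Lipschitz concentration with profile $Me^{-ar^2}$.
\end{enumerate}
Put $\bar a=4a$ in cases (a) and (b), and $\bar a=a$ in case (c). If $\delta=1-2\kappa/\bar a$ is positive, then $\mathrm{MLSI}(\lambda)$ holds with $\lambda=a(2M)^{-C/\delta}$.
\end{theorem}

We first show that, at a suitable time, the semigroup expands small sets and has a spectral gap. We then convert these two facts into entropy dissipation.

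\subsection{Expansion of sets}

Under the assumptions of Theorem \ref{thm:general}, define $t$ by $\tau:=\tau(t)=(1+\delta)/\bar a$. This is possible because $2\kappa\tau=1-\delta^2<1$. We have $e^{2\kappa t}=\delta^{-2}$, and so
\begin{equation}\label{eq:time}
 t\le e^{2\kappa t}\tau\le\frac2{a\delta^2},\qquad a\tau\ge\frac14 .
\end{equation}
Set $P=P_t$, $\eta=\delta/6$ and $K=81M$.

\begin{lemma}\label{lem:expansion}
For all $A,B\subset\cX$,
\begin{equation}\label{eq:expansion}
 \ip{\one_A,P\one_{B^c}}\ge\eta\big(\pi(A)-K\pi(B)^{1+2\eta}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=1-\eta$, $\gamma=\bar a\tau=1+6\eta$ and $E=\{P\one_B>\xi\}$. The left-hand side is at least $\eta\,\pi(A\setminus E)$. Since $\gamma\le2$ and $\gamma\xi^2\ge(1+6\eta)(1-2\eta)\ge1+2\eta$, it suffices to prove that
\begin{equation}\label{eq:E}
 \pi(E)\le M9^\gamma\pi(B)^{\gamma\xi^2}.
\end{equation}
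We may assume that $E$, and hence $B$, is non-empty. Let $h=\log(1/\pi(B))$ and $u=h\one_B$. We may also assume $\xi h\ge\log3$, since otherwise the right-hand side of \eqref{eq:E} exceeds $1$. By Markov's inequality, $G=\{P\one_B\le2\pi(B)\}$ has measure at least $\frac12$. Moreover
\[
 Pu>\xi h\ \text{ on }E,\qquad\log Pe^u\le\log3\ \text{ on }G .
\]

In case (a), inequality \eqref{eq:harnack} for Dirac masses gives $d_\cW(\cdot,G)^2>4\tau(\xi h-\log3)$ on $E$. Hence $\pi(E)\le Me^{-\gamma(\xi h-\log3)}$.

In case (b), use \eqref{eq:harnack} with $\rho_0=\one$ and $\rho_1=\one_E/\pi(E)$. Since $\pi[\log Pe^u]\le\log\pi[e^u]\le\log2$, we obtain $\xi h\le\log2+\gamma^{-1}\log(M/\pi(E))$. Hence $\pi(E)\le Me^{-\gamma(\xi h-\log2)}$.

In case (c), by \eqref{eq:reg} the function $\cR_tu$ exceeds $\xi h$ on $E$, is at most $\log3$ on $G$, and satisfies $\lip{\cR_tu}^2\le h/\tau$. Hence
\[
 \pi(E)\le Me^{-\gamma(\xi h-\log3)^2/h}\le Me^{-\gamma(\xi^2h-2\log3)}.
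\]
Each of the three bounds implies \eqref{eq:E}.
\end{proof}

\begin{lemma}\label{lem:gap}
We have $\lambda_1t\ge(2M)^{-C/\delta}$.
\end{lemma}

\begin{proof}
Let $p=\pi(B)\in(0,\frac12]$ and $q=\ip{\one_B,P\one_{B^c}}=\ip{\one_{B^c},P\one_B}$. By irreducibility $q>0$. We claim that
\begin{equation}\label{eq:large}
 q\ge\Big(\frac p{4M^2}\Big)^{512}.
\end{equation}
We may assume $q\le p/4$. By Markov's inequality the sets
\[
 G_1=B\cap\{P\one_B\ge\tfrac12\},\qquad G_2=B^c\cap\{P\one_B\le4q\}
\]
satisfy $\pi(G_1)\ge p-2q\ge p/2$ and $\pi(G_2)\ge\frac14\ge p/2$. Let $h=\log(1/q)$ and $v=\cR_t(h\one_B)$. By \eqref{eq:reg}, $v\ge h/2$ on $G_1$, $v\le\log5$ on $G_2$, and $\lip v^2\le h/\tau$.

In all three cases, Lemma \ref{lem:conc} gives Lipschitz concentration with profile $2M^2e^{-ar^2/2}$. Put $\ell=\log(4M^2/p)$ and let $m$ be a median of $v$. Applying concentration to $v$ and to $-v$, we see that $h/2-m$ and $m-\log5$ are both at most $\sqrt{h/\tau}\sqrt{2\ell/a}$. By \eqref{eq:time},
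\[
 h/2-\log5\le2\sqrt{8h\ell}.
\]
So either $h\le4\log5$ or $h/4\le2\sqrt{8h\ell}$. In both cases $h\le512\ell$, which is \eqref{eq:large}.

Let $p_0=(2K)^{-1/(2\eta)}$. If $p\le p_0$, then \eqref{eq:expansion} with $A=B$ gives $q/p\ge\eta/2$. If $p>p_0$, then \eqref{eq:large} gives $q/p\ge(p_0/4M^2)^{512}$. Hence the conductance $\Phi=\min_Bq/p$ of $P$ is at least $(2M)^{-C/\delta}$. By Cheeger's inequality \cite{LS}, the second largest eigenvalue $e^{-\lambda_1t}$ of $P$ is at most $1-\Phi^2/2$. Thus $\lambda_1t\ge\Phi^2/2$.
\end{proof}

\subsection{From expansion to entropy dissipation}

The next proposition holds for any reversible kernel. As in \cite{BK} and \cite{EF}, the contribution of the bounded part of a density is controlled by a variance. The large values are treated here one level set at a time.

\begin{proposition}\label{prop:criterion}
Let $P$ be a Markov kernel, reversible with respect to $\pi$, which satisfies \eqref{eq:expansion} for some $\eta\in(0,\frac16]$ and $K\ge1$ and all $A,B\subset\cX$. Then for all $\rho\in\PXs$,
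\[
 \cH(\rho)\le\eta^{-2}\Big(\cH(\rho)-\cH(P\rho)+66K\Var_\pi(\sqrt\rho)\Big).
\]
\end{proposition}

\begin{proof}
For $r,b>0$ let $\Psi(r,b)=r\log(r/b)-r+b=\int_b^r\log(s/b)\dd s\ge0$. By reversibility,
\[
 \cH(\rho)-\cH(P\rho)=\sum_{x,y}\pi(x)P(x,y)\Psi\big(\rho(x),P\rho(y)\big).
\]
If $s\ge1$, $r>s$ and $b\le s^{1-\eta}$, then $s\in[b,r)$ and $\log(s/b)\ge\eta\log s$. Hence
\[
 \Psi(r,b)\ge\eta\int_8^\infty\one_{\{r>s\}}\one_{\{b\le s^{1-\eta}\}}\log s\dd s .
\]
With $A_s=\{\rho>s\}$ and $B_s=\{P\rho>s^{1-\eta}\}$, this and \eqref{eq:expansion} give
\begin{equation}\label{eq:levels}
\begin{split}
 \cH(\rho)-\cH(P\rho)&\ge\eta\int_8^\infty\ip{\one_{A_s},P\one_{B_s^c}}\log s\dd s\\
 &\ge\eta^2\int_8^\infty\big(\pi(A_s)-K\pi(B_s)^{1+2\eta}\big)\log s\dd s .
\end{split}
\end{equation}

Put $V=\pi[(\sqrt\rho-1)^2]=2(1-\pi[\sqrt\rho])$, and note that $V\le2\Var_\pi(\sqrt\rho)\le2$. The function $r\mapsto(\sqrt r-1)^2$ is convex, so $\pi[(\sqrt{P\rho}-1)^2]\le V$. For $s\ge8$ we have $s^{1-\eta}\ge4$, and therefore $(\sqrt{P\rho}-1)^2\ge s^{1-\eta}/4$ on $B_s$. Thus $\pi(B_s)\le4Vs^{-(1-\eta)}$. Since $(1-\eta)(1+2\eta)\ge1+\eta/2$ and $(4V)^{2\eta}\le2$,
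\begin{equation}\label{eq:error}
 \int_8^\infty\pi(B_s)^{1+2\eta}\log s\dd s\le8V\int_1^\infty s^{-1-\eta/2}\log s\dd s=\frac{32V}{\eta^2}.
\end{equation}
Finally, $\Psi(r,1)\le(r-1)^2\le15(\sqrt r-1)^2$ for $r\le8$. It follows that
\[
 \cH(\rho)=\pi[\Psi(\rho,1)]\le15V+\int_8^\infty\pi(A_s)\log s\dd s .
\]
Combining this with \eqref{eq:levels} and \eqref{eq:error}, and using $15\le K\eta^{-2}$, we obtain $\cH(\rho)\le\eta^{-2}(\cH(\rho)-\cH(P\rho)+33KV)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:expansion}, Proposition \ref{prop:criterion} applies to $P=P_t$. Using Lemma \ref{lem:fisher} and $\Var_\pi(\sqrt\rho)\le\cI(\rho)/(4\lambda_1)$, we get
\[
 \cH(\rho)\le\frac{36}{\delta^2}\Big(e^{2\kappa t}\tau+\frac{17K}{\lambda_1}\Big)\cI(\rho).
\]
By Lemma \ref{lem:gap} and \eqref{eq:time}, the factor in front of $\cI(\rho)$ is at most $a^{-1}\delta^{-4}(2M)^{C/\delta}$. Since $\delta^{-1}\le2^{1/\delta}$, the result follows.
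\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mlsi}]
With $k=\log_2(2M)\ge1$ we have
\[
 \min\{1,Me^{-ar^2}\}\le(Me^{-ar^2})^{1/k}\le2e^{-ar^2/k}.
\]
Apply Theorem \ref{thm:general}(c) to this last profile, with $\delta=1$. The converse is Lemma \ref{lem:conc}(ii) with $a=\lambda/2$ and $M=1$.
\end{proof}

The first assertion of Theorem \ref{thm:threshold} is case (a) of Theorem \ref{thm:general}. It also extends \cite[Thms.~6.1 and 6.5]{EF} to arbitrary lower curvature bounds.

\begin{corollary}\label{cor:diam}
Let $\Ric\ge-\kappa$ with $\kappa\ge0$.
\begin{enumerate}[(i)]
\item If $(\cX,d_\cW)$ has diameter at most $D$, then $\mathrm{MLSI}(cD^{-2}e^{-C\kappa D^2})$ holds.
\item If $\pi[e^{b\,d_\cW(\cdot,x_0)^2}]\le M_0$ for some $x_0\in\cX$ and $b>\kappa/2$, then $\mathrm{MLSI}(\lambda)$ holds with $\lambda>0$ depending only on $\kappa$, $b$ and $M_0$.
\end{enumerate}
\end{corollary}

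\begin{proof}
For (i), take $a=\kappa+D^{-2}$ and $M=e^{aD^2}$, so that $\delta\ge\frac12$. In (ii), every set of measure at least $\frac12$ has a point within distance $r_0=\sqrt{\log(2M_0)/b}$ of $x_0$. Metric concentration therefore holds with profile $M_0e^{-b(r-r_0)_+^2}$. For $a=(b+\kappa/2)/2$ this is at most $Me^{-ar^2}$, with $M$ depending only on $\kappa$, $b$ and $M_0$.
\end{proof}

\section{Birth--death chains and optimality}\label{sec:examples}

Let $\cX=\{0,\dots,n\}$, with rates $p_j=Q(j,j+1)$ and $q_j=Q(j,j-1)$. These are positive, except that $p_n=q_0=0$. Given a curve of probability vectors $(m_j)$, the flux through the edge $(j,j+1)$ is $F_j=-\sum_{i\le j}\dot m_i$. By \eqref{eq:cont} and the homogeneity of $\theta$, its action is
\begin{equation}\label{eq:action}
 \cA=\sum_j\frac{F_j^2}{\theta(p_jm_j,q_{j+1}m_{j+1})},
\end{equation}
where edges without flux contribute $0$. Moving a unit mass across one edge gives
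\begin{equation}\label{eq:oneedge}
 d_\cW(j,j+1)\le\int_0^1\frac{\dd m}{\sqrt{\min\{m,1-m\}\,\theta(p_j,q_{j+1})}}=\sqrt{\frac8{\theta(p_j,q_{j+1})}} .
\end{equation}

\subsection{A curvature bound}

Mielke \cite{Mie} bounded the curvature of birth--death chains with monotone rates. We need a bound without monotonicity. For $0\le j<n$ put $\Delta_j^+=p_j-p_{j+1}$ and $\Delta_j^-=q_{j+1}-q_j$, and
\[
 K_j^0=\Delta_j^++2\Delta_j^-+\frac{q_j}{p_{j-1}}\Delta_{j-1}^+,\qquad
 K_j^1=2\Delta_j^++\Delta_j^-+\frac{p_{j+1}}{q_{j+2}}\Delta_{j+1}^- .
\]
The last term is omitted in $K_0^0$ and in $K_{n-1}^1$.

\begin{lemma}\label{lem:bd}
We have $\Ric\ge\frac12\min_j\min\{K_j^0,K_j^1\}$.
\end{lemma}

\begin{proof}
Fix $\rho\in\PXs$ and $\psi$. Write $\xi_j=\nabla\psi(j,j+1)$, $\theta_j=\theta(\rho_j,\rho_{j+1})$ and $w_j=\pi_jp_j=\pi_{j+1}q_{j+1}$. Then $\cA(\rho,\psi)=\sum_jw_j\theta_j\xi_j^2$ and
\[
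 2\cB(\rho,\psi)=\sum_jw_j\Big[\big(\hat L\rho(j,j+1)+2\theta_j(p_j+q_{j+1})\big)\xi_j^2-2\theta_j\xi_j(q_j\xi_{j-1}+p_{j+1}\xi_{j+1})\Big].
\]
Let $s_j\in(0,1)$ be the mean of the probability density $r\mapsto\rho_j^{1-r}\rho_{j+1}^r/\theta_j$ on $[0,1]$. Then $\rho_j\partial_1\theta=(1-s_j)\theta_j$ and $\rho_{j+1}\partial_2\theta=s_j\theta_j$, with the derivatives taken at $(\rho_j,\rho_{j+1})$. Put
\[
 U_j=\theta(p_{j-1}\rho_j,p_j\rho_{j+1})\quad(1\le j<n),\qquad V_j=\theta(q_{j+1}\rho_j,q_{j+2}\rho_{j+1})\quad(0\le j<n-1),
\]
and $U_n=V_{-1}=0$. Jensen's inequality for the same density gives
\begin{equation}\label{eq:jensen}
 U_j\ge\theta_j\,p_{j-1}^{1-s_j}p_j^{s_j},\qquad V_j\ge\theta_j\,q_{j+1}^{1-s_j}q_{j+2}^{s_j}.
\end{equation}
As $\theta$ is concave and homogeneous, $X\partial_1\theta+Y\partial_2\theta\ge\theta(X,Y)$ for all $X,Y\ge0$. Expanding $L\rho$, we deduce that
\[
 \hat L\rho(j,j+1)\ge U_{j+1}+V_{j-1}-\theta_j\big[(1-s_j)(p_j+q_j)+s_j(p_{j+1}+q_{j+1})\big].
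\]
The terms $U_j$ and $V_j$ absorb the mixed products. Indeed, completing squares and using $w_j/w_{j-1}=p_j/q_j$ and \eqref{eq:jensen},
\begin{align*}
 w_{j-1}U_j\xi_{j-1}^2-2w_j\theta_jq_j\xi_j\xi_{j-1}&\ge-w_j\theta_j\xi_j^2\;q_j\,(p_j/p_{j-1})^{1-s_j}&&(1\le j<n),\\
 w_{j+1}V_j\xi_{j+1}^2-2w_j\theta_jp_{j+1}\xi_j\xi_{j+1}&\ge-w_j\theta_j\xi_j^2\;p_{j+1}\,(q_{j+1}/q_{j+2})^{s_j}&&(0\le j<n-1).
\end{align*}
We bound the two powers by $z^s\le1+s(z-1)$ and collect terms. The result is
\[
 2\cB(\rho,\psi)\ge\sum_jw_j\theta_j\xi_j^2\big[(1-s_j)K_j^0+s_jK_j^1\big].\qedhere
\]
\end{proof}

\subsection{Exponential concentration does not imply a Poincar\'e inequality}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:poincare}]
Take $n=1$, $p_0=\eps\le\frac12$ and $q_1=1$. Then $\Ric\ge0$ by Lemma \ref{lem:bd}, and $\lambda_1=1+\eps$, $Q_*=\eps$, $\pi(1)<\eps$. Put $\alpha=\frac14\sqrt{\log(1/\eps)}$. By \eqref{eq:oneedge}, $d_\cW(0,1)\le4\sqrt{\log(1/\eps)}$, so that $\eps\le e^{-\alpha r}$ for $r\le d_\cW(0,1)$. Every set of measure at least $\frac12$ contains $0$. Hence metric concentration holds with profile $e^{-\alpha r}$. However,
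\[
 \frac{\lambda_1}{\alpha^2}=\frac{16(1+\eps)}{\log(1/\eps)}\le\frac C{\log(e+\alpha^2/Q_*)},
\]
and this ratio tends to $0$ with $\eps$. Dividing all rates by $\alpha^2$ turns the profile into $e^{-r}$, and changes neither $\lambda_1/\alpha^2$ nor $\alpha^2/Q_*$.
\end{proof}

\subsection{The threshold $a=\kappa/2$}

We discretize a diffusion with concave potential, in the spirit of the one-dimensional examples of Chen and Wang \cite{CW}. The following proposition completes the proof of Theorem \ref{thm:threshold}, and shows that case (b) of Theorem \ref{thm:general} is optimal as well.

\begin{proposition}\label{prop:sharp}
There is a universal $M$ such that, for all $\kappa,\lambda>0$, some birth--death chain with $\Ric\ge-\kappa$ satisfies conditions (a) and (b) of Theorem \ref{thm:general} with $a=\kappa/2$, but not $\mathrm{MLSI}(\lambda)$.
\end{proposition}

\begin{proof}
By rescaling time we may take $\kappa=1$. Let $R\ge2$ be an integer and $k=1-R^{-2}$. For large $N$ put $n=RN$, identify $j$ with the point $x_j=j/N\in[0,R]$, and set
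\[
 p_j=N^2+\tfrac12Nk(x_j-R)\quad(j<n),\qquad q_j=N^2-\tfrac12Nk(x_j-R)\quad(j>0).
\]
Below, $o(1)$ refers to $N\to\infty$ with $R$ fixed, and is uniform in $j$.

\emph{Curvature.} We have $\Delta_j^\pm=-k/2$, except that $\Delta_{n-1}^+$ and $\Delta_0^-$ are positive. All non-zero rates are $N^2(1+o(1))$. So Lemma \ref{lem:bd} gives $\Ric\ge-k-o(1)\ge-1$ for large $N$.

\emph{Distance.} Let $w=\lfloor\sqrt N\rfloor$, and let $\nu_l$ be the uniform distribution on the block $\{l,\dots,l+w-1\}$. The linear interpolation from $\nu_l$ to $\nu_{l+1}$ has flux $1/w$ through $w$ edges. By \eqref{eq:action} and $\theta(s,1)\ge\sqrt s$,
\[
 \cW(\nu_l,\nu_{l+1})^2\le\frac{1+o(1)}{N^2w}\Big(w-2+2\int_0^1\frac{\dd s}{\sqrt s}\Big)=\frac{1+o(1)}{N^2}.
\]
By \eqref{eq:convex} and \eqref{eq:oneedge}, $\cW(\delta_j,\nu_l)\le Cw/N=o(1)$ when $j$ lies in the block. The triangle inequality now gives, for large $N$,
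\begin{equation}\label{eq:dist}
 d_\cW(x,y)\le|x-y|+1/R .
\end{equation}

\emph{Concentration.} Since $\pi_{j+1}/\pi_j=p_j/q_{j+1}=1+k(x_j-R)/N+O(N^{-2})$, we have $\pi_j=(1+o(1))\mu(x_j)/N$. Here $\mu$ is the probability density on $[0,R]$ proportional to $e^{-k(Rx-x^2/2)}$. Its normalizing constant is at least $\int_0^Re^{-Rx}\dd x\ge1/(2R)$. Therefore
\[
 \mu[x]\le2R\int_0^\infty xe^{-kRx/2}\dd x\le\frac CR,\qquad
 \mu[e^{x^2/2}]\le2\sqrt e\,R\int_0^Re^{-kx(R-x)}\dd x\le C .
\]
For large $N$ the same bounds hold for $\pi$. A set $A$ with $\pi(A)\ge\frac12$ then has a point in $[0,C/R]$. Since $x\le R$, \eqref{eq:dist} gives $d_\cW(x,A)^2\le x^2+C$. Thus $\pi[e^{d_\cW(\cdot,A)^2/2}]\le C$, which implies (a). Likewise, \eqref{eq:convex}, \eqref{eq:dist} and the entropy inequality give
\[
 \cW(\rho,\one)^2\le\ip{x^2,\rho}+C\le2\cH(\rho)+2\log\pi[e^{x^2/2}]+C,
\]
which implies (b).

\emph{Failure of the inequality.} Suppose that $\mathrm{MLSI}(\lambda)$ holds for arbitrarily large $N$. Apply it to the density proportional to $(\eps+g)^2$, where $g(x)=(x-R+1)_+$. Letting $N\to\infty$ and then $\eps\to0$, we obtain
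\[
 \lambda\Ent_\mu(g^2)\le2\mu[(g')^2],\qquad\text{where }\Ent_\mu(f)=\mu[f\log f]-\mu[f]\log\mu[f].
\]
On $[R-1,R]$ the density $\mu$ varies by a factor of at most $\sqrt e$, so $\mu[(g')^2]\le3\sqrt e\,\mu[g^2]$. As $g$ vanishes outside this interval, Jensen's inequality gives
\[
 \frac{\Ent_\mu(g^2)}{\mu[g^2]}\ge\log\frac1{\mu([R-1,R])}\ge\frac{k(R^2-1)}2-\log(2R).
\]
These three inequalities are incompatible when $R$ is large in terms of $\lambda$.
\end{proof}

\end{document}
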